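# The Cost of Removing Contamination Bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how precisely several treatments can be compared when each reported comparison must be close to a convex average of the corresponding heterogeneous effects. For any normal regression design and any compact convex parameter space, we characterize the errors attainable by arbitrary estimators, up to a logarithmic factor. Linear estimators, which are nearly optimal for a fixed scalar target, can be inconsistent here even when consistent estimation is possible. Suppose $K$ treatments and a control are assigned within $S$ small strata, at unknown rates that lie within a fixed factor of each other. Linear estimators then need $K+1$ observations per stratum to remove contamination bias, while a nonlinear estimator needs only $O(\log K)$. Between these thresholds, the minimax rate is exactly $S^{-1/6}$.

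## 1 Introduction

Consider a researcher who must report one score for each of several treatments, such as the arms of an experiment, the teachers in a district, or the judges in a court system. Assignment is unconfounded within strata, but assignment rates and treatment effects both vary across strata. Readers will compare the scores. A minimal requirement is therefore that the difference between two scores be a convex average of the stratum-level differences between the two treatments. Otherwise a treatment that is better in every stratum may receive the lower score.

With one treatment and a control, a regression with stratum indicators meets this requirement (Angrist, 1998). Goldsmith-Pinkham, Hull and Kolesár (2024, henceforth GHK) show that with $K\ge2$ treatments it does not, because each coefficient picks up the effects of the other treatments. They derive the uncontaminated averages that are easiest to estimate. But their methods for comparing all treatments need strata containing all $K+1$ arms, which designs with many treatments often lack. Their efficiency bound concerns regular estimators of averages with given weights, and they leave the rest of the frontier between robustness and precision as an open question.

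This paper characterizes that frontier over all estimators, and shows that linear estimators can fall far short of it. We call an estimator *linear* if it is affine in the outcomes given treatments and covariates. This includes regression, matching, propensity score weighting, and the three estimators that GHK implement.

We first study a general normal regression, allowing any number of treatments, any overlap pattern, and convex restrictions on both the effects and the admissible weights. The only obstacles to precision turn out to be *cycles*: statistically similar scenarios that demand mutually incompatible comparisons. Theorem 1 gives a lower bound based on cycles and an estimator that matches it up to a logarithmic factor. A variant of this estimator equals the usual regression estimator with high probability when effects are constant.

We then ask how much overlap is needed when mean outcomes lie in $[0,1]$. Theorem 2 shows that, as sampling noise vanishes, the best attainable error is exactly $1/L$, where $L$ is the size of the smallest set of arms that share no stratum. This can be small even if every stratum lacks half of the arms. In that case every linear estimator has a worst-case error of at least $1/8$.

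Finally, we study random assignment within many small strata, without normality. Theorem 3 shows that no linear estimator removes contamination bias unless strata have at least $K+1$ observations, however strong the overlap. A nonlinear estimator, based on a cubic identity, removes it with $O(\log K)$ observations per stratum and attains the minimax rate.

For a fixed scalar target, linear estimators are nearly minimax over convex parameter spaces (Donoho, 1994; Armstrong and Kolesár, 2018). This theory underlies recent work on bounded heterogeneity, such as Kwon and Sun (2026). Our target is a set, and the comparisons must come from a single vector of scores, which is why the conclusion changes. Baker and Kramer (2002) and Lal (2024) document intransitive trial comparisons and reversed regression rankings. Zeng et al. (2024) study a binary treatment with many strata. The count $K+1$ is familiar from random coefficient panels (Graham and Powell, 2012). Our general estimator adapts an online learning algorithm of Appel and Kosoy (2025), and Chen and Rakhlin (2025) give related bounds for decision problems with finitely many convex hypotheses.

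Section 2 gives an example. Section 3 states the general characterization, and Section 4 constructs the estimators. Section 5 treats limited overlap and small strata, and Section 6 concludes. All proofs are in Appendix A.

## 2 Motivating Example

### 2.1 One Treatment

Let $\mu_k(w)$ be the mean outcome under arm $k$ in school $w$, and let $n_k(w)$ be the number of students observed in that cell. With arms $0$ and $1$, regression averages the within-school differences using weights proportional to $n_0(w)n_1(w)/(n_0(w)+n_1(w))$. These weights are convex, and they minimize the variance under homoskedasticity. Robustness to heterogeneous effects thus costs nothing, and two students are enough for a school to contribute.

### 2.2 A Cycle with Two Treatments

Now suppose there are three arms and three schools, each offering two arms. Means lie in $[0,1]$, and the following are known without error.

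| | Arm 0 | Arm 1 | Arm 2 |
|---|---|---|---|
| School A | 2/3 | 1/3 | ? |
| School B | ? | 2/3 | 1/3 |
| School C | 1/3 | ? | 2/3 |

If $\mu_0(B)=1$ and $\mu_1(C)=0$, arm 0 beats arm 1 by $1/3$ in every school. By symmetry, the data also allow arm 1 to beat arm 2 by $1/3$ everywhere, or arm 2 to beat arm 0. Score differences sum to zero around this cycle. Any vector of scores therefore misses by at least $1/3$ in one of the three scenarios, and it does so for a comparison whose effect is constant.

Comparing each treatment with arm 0 separately does not help. It gives scores $(0,-1/3,1/3)$, which put arm 2 well above arm 1 even though arm 1 may be better everywhere.

### 2.3 Intuition

The missing cells let each school's means fall steadily around the cycle. Longer cycles are easier to hide in this way, but bounded outcomes force their steps to be smaller. A good estimator should thus rule out each short cycle using the strata that are informative about it. Linear estimators cannot do this, because avoiding contamination commits them to one weighting of the strata for all comparisons.

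## 3 General Problem

We condition on treatments and covariates, and observe
$$Y=Z\theta+\varepsilon\in\mathbb R^N,\qquad \theta\in\Theta\subseteq\mathbb R^{d},$$
where the known matrix $Z$ may have any rank. For $w=1,\dots,S$, the vector of conditional effects $\tau(w;\theta)\in\mathbb R^K$ is linear in $\theta$.

The researcher specifies a nonempty closed convex set $\Lambda$ of probability weights on $\{1,\dots,S\}$. She also specifies a finite set $\mathcal C\subset\mathbb R^K$ of nonzero contrasts, with $\mathcal C=-\mathcal C$. Let
$$g_c(\theta)=\max_{\lambda\in\Lambda}\sum_w\lambda_w\,c'\tau(w;\theta).$$
The *error* of an estimator $\hat\beta\in\mathbb R^K$ for contrast $c$ is $(c'\hat\beta-g_c(\theta))_+$. The larger of the errors for $c$ and $-c$ is the distance from $c'\hat\beta$ to the nearest admissible average of that contrast. We say that $\hat\beta$ *attains* tolerances $\delta\in[0,\infty)^{\mathcal C}$ at level $\alpha$ if
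$$P_\theta\big(c'\hat\beta\le g_c(\theta)+\delta_c\text{ for all }c\in\mathcal C\big)\ge1-\alpha\quad\text{for all }\theta\in\Theta.$$
Estimators may be nonlinear and randomized.

**Example 1 (Strata).** Here $\theta=(\mu_k(w))$ and $\tau_k(w)=\mu_k(w)-\mu_0(w)$. Cell $(k,w)$ has $n_k(w)\ge0$ outcomes with variance $\sigma^2$, which we divide by $\sigma$ to form $Y$. All convex weights are admissible, and $\mathcal C$ consists of the pairwise contrasts. We write $\hat\beta_0=0$ and $g_{kl}=\max_w\{\mu_k(w)-\mu_l(w)\}$.

**Example 2 (Event Study).** Here $\theta$ collects unit, period and treatment effects, $w$ indexes adoption cohorts, and $\tau(w)$ lists a cohort's effects at $K$ horizons. The set $\Theta$ may bound heterogeneity across cohorts, and $\Lambda$ may keep the weights near cohort shares.

### 3.1 The Robustness-Precision Frontier

We make two assumptions.

**Assumption 1.** $\Theta$ is convex and contains a point $\theta^\circ$ with constant effects, meaning that $\tau(w;\theta^\circ)$ does not depend on $w$.

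**Assumption 2.** $\varepsilon\sim\mathcal N(0,I_N)$.

After a linear transformation, Assumption 2 covers any known nonsingular covariance matrix. We relax it in Section 4.2.

Call $f$ a *cycle* if it is an extreme point of the set of probability vectors on $\mathcal C$ satisfying $\sum_c f_c\,c=0$. For pairwise contrasts, cycles are the uniform distributions on the edges of simple directed cycles of arms. Define
$$\omega_f(\rho)=\sup\Big\{-\sum_c f_c\,g_c(\theta_c):\ x\in\mathbb R^N,\ \theta_c\in\Theta,\ \|Z\theta_c-x\|\le\rho\text{ whenever }f_c>0\Big\}.\tag{1}$$
This measures how incompatible the comparisons in $f$ can be across scenarios whose means lie within $\rho$ of a common point. Let $\omega(\rho)=\max_f\omega_f(\rho)$ and
$$\mathcal F(\rho)=\Big\{\delta\ge0:\ \sum_cf_c\delta_c\ge\omega_f(\rho)\text{ for every cycle }f\Big\}.$$

Our first result shows that these inequalities determine the attainable tolerances.

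**Theorem 1.** *Suppose Assumptions 1 and 2 hold, and let $\alpha\in(0,1)$.*

*(i) If an estimator attains $\delta$ at a level $\alpha<1/(K+1)$, then $\delta\in\mathcal F(\rho_L)$, where*
$$\rho_L=\Phi^{-1}\big(1/(K+1)\big)-\Phi^{-1}(\alpha).$$
*If an estimator has worst-case root mean squared errors $(r_c)_{c\in\mathcal C}$, then $\sqrt e\,r\in\mathcal F(1)$.*

*(ii) Let $\Theta$ be compact, with $|g_c|\le B$ on $\Theta$ for all $c$. Fix $h>0$, and put $M=|\mathcal C|\lceil2B/h+2\rceil$ and*
$$\rho_U=\sqrt{2\log(eM)}+\sqrt{2\log(2M/\alpha)}.$$
*For every $\delta\in\mathcal F(\rho_U)$, the estimator of Section 4.1 attains $(\delta_c+h)_c$ at level $\alpha$.*

*(iii) In (ii), suppose $\delta_c=\delta_{-c}$. Suppose the least squares estimator $\tilde\beta$ that imposes constant effects is well defined, and let $s_c$ be the standard deviation of $c'\tilde\beta$. Put $z=\sqrt{2\log(|\mathcal C|/\alpha)}$. Then some estimator attains $(2\delta_c+2h+zs_c)_c$ at level $\alpha$, and equals $\tilde\beta$ with probability at least $1-2\alpha$ whenever effects are constant.*

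Neither radius depends on the number of strata or controls. Their ratio tends to one when $\log(1/\alpha)$ dominates $\log(KM)$, so the leading constant is sharp at high confidence levels. The theorem also determines the minimax risk up to a logarithmic factor.

**Corollary 1.** *In the setting of part (ii), suppose $\omega(1)>0$. For a universal constant $C$,*
$$\frac{\omega(1)}{\sqrt e}\le\inf_{\hat\beta}\sup_{\theta\in\Theta}\Big(E_\theta\max_c\,(c'\hat\beta-g_c(\theta))_+^2\Big)^{1/2}\le C\,\omega(1)\sqrt{\log\frac{|\mathcal C|B}{\omega(1)}}.$$

**Remark 1.** Part (iii) restores the combination of properties that makes regression attractive with one treatment. Suppose $\Theta$ contains two constant-effect parameters whose means are $2\rho_U$ apart in the direction least favorable for $c'\tilde\beta$. The cycle $\{c,-c\}$ then gives $\delta_c\ge\rho_Us_c\ge zs_c$. Apart from the rounding term $h$, agreement with regression therefore costs at most a factor of three.

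**Remark 2.** GHK mention two other ways of trading robustness for precision: restricting effect heterogeneity, and keeping weights close to uniform. The sets $\Theta$ and $\Lambda$ cover convex restrictions of both kinds.

### 3.2 Implications

The frontier has a simple form when heterogeneity is unrestricted. Let
$$\operatorname{se}_c(\lambda)=\sup\Big\{\sum_w\lambda_wc'\tau(w;\theta):\ \theta\in\mathbb R^d,\ \|Z\theta\|\le1\Big\}.$$
This is the standard error of the best linear unbiased estimator of the $\lambda$-weighted contrast. It is infinite if that contrast is not identified.

**Proposition 1.** *Suppose $\Theta=\mathbb R^d$ and the map $\theta\mapsto(\tau(w;\theta))_w$ is onto $\mathbb R^{KS}$. Then for every cycle $f$ and $\rho>0$,*
$$\omega_f(\rho)=\rho\,\min_{\lambda\in\Lambda}\sum_{c:f_c>0}f_c\operatorname{se}_c(\lambda).$$

For the cycle $\{c,-c\}$ in Example 1, the minimizing weights are those of GHK's one-treatment-at-a-time regression. Longer cycles measure the additional cost of making the comparisons coherent. Each cycle needs a common weighting, but different cycles may use different ones.

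The proposition also shows when linear estimators suffice. Suppose the researcher cares about every contrast with $\|c\|_1\le1$, so that $\hat\beta$ should be close to a single weighted average of the vectors $\tau(w)$. Let $e_k$ be the $k$th unit vector.

**Corollary 2.** *Under Assumption 2 and the conditions of Proposition 1, let $v=\min_\lambda\max_k\operatorname{se}_{e_k}(\lambda)$. Then*
$$\frac{v}{2\sqrt e}\le\inf_{\hat\beta}\ \sup_{\theta,\ \|c\|_1\le1}\big(E_\theta(c'\hat\beta-g_c(\theta))_+^2\big)^{1/2}\le v,$$
*and when $v<\infty$ a linear estimator with common weights achieves the upper bound.*

Under this criterion, common weighting is within a universal constant of optimal for every $K$. Section 5 shows that this conclusion fails for pairwise comparisons with bounded outcomes.

## 4 Solutions

Each of our estimators first constructs lower confidence bounds $u_c$ for $g_c(\theta)$, and then solves the linear inequalities
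$$c'\beta\le u_c+\delta_c,\qquad c\in\mathcal C.\tag{2}$$
By Farkas' lemma, (2) is feasible if and only if $\sum_cf_c(u_c+\delta_c)\ge0$ for every cycle $f$. The task is to make the bounds tight around all cycles at once.

### 4.1 Attaining the Frontier

There can be exponentially many cycles, so a union bound over them is costly. The following lemma avoids it.

**Lemma 1.** *Let $H_1,\dots,H_M$ be nonempty closed convex subsets of a compact convex set $\mathcal M\subset\mathbb R^N$, and let $Y\sim\mathcal N(m,I_N)$ with $m\in\mathcal M$. There is a randomized estimator $\hat x\in\mathcal M$ such that, with probability at least $1-\alpha$, $\operatorname{dist}(\hat x,H_j)\le\rho_U$ for every $j$ with $m\in H_j$.*

The construction is a Gaussian version of the robust universal estimator of Appel and Kosoy (2025), adapted to a single observation. Let $R$ be the diameter of $\mathcal M$, and set
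$$\eta=\sqrt{2\log(eM)}/\rho_U,\qquad q=\lceil\log(4/\alpha)\rceil,\qquad T=1+\lceil q^4R^4\rceil.$$
Draw independent standard normal vectors $G_1,\dots,G_T$ with average $\bar G$. The vectors $Y_t=Y+\sqrt T(G_t-\bar G)$ are then i.i.d. $\mathcal N(m,TI_N)$. Start with weights $W_{j0}=1/M$, and in round $t=1,\dots,T$ do the following.

1. Let $x_t$ be the minimum-norm minimizer of $\sum_jW_{j,t-1}\operatorname{dist}(x,H_j)^2$.
2. Let $a_{jt}=x_t-\Pi_jx_t$, where $\Pi_j$ is the projection onto $H_j$.
3. Set $W_{jt}=W_{j,t-1}\exp\{-\eta\,a_{jt}'(Y_t-x_t)/T-\eta^2\|a_{jt}\|^2/(2T)\}$.

The output is $\hat x=T^{-1}\sum_tx_t$. A set containing $m$ tends to gain weight when $x_t$ is far from it, while the choice of $x_t$ keeps total weight nearly constant.

For Theorem 1, we take $\mathcal M=Z\Theta$ and apply the lemma to the nonempty sets
$$\{Z\theta:\theta\in\Theta,\ g_c(\theta)\le t\},\qquad c\in\mathcal C,\quad t\in h\mathbb Z\cap[-B,B+h].$$
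There are at most $M$ of these. We then put
$$u_c=\min\{g_c(\theta):\theta\in\Theta,\ \|Z\theta-\hat x\|\le\rho_U\}\tag{3}$$
and let $\hat\beta$ be the minimum-norm solution of (2).

**Remark 3.** The estimator solves a polynomial number of convex programs and never enumerates cycles. The frontier need not be computed either. Minimizing a common tolerance $\delta$ subject to (2) is a linear program whose value $\hat\delta$ is at most $\omega(\rho_U)$. With probability at least $1-\alpha$, all errors of its solution are at most $(\hat\delta+h)_+$.

### 4.2 Non-Normal Errors

A union bound over cycles dispenses with normality, at the price of a larger radius.

**Proposition 2.** *Suppose Assumption 1 holds, $\Theta$ is compact, and $E\exp(a'\varepsilon)\le\exp(\|a\|^2/2)$ for all $a$. Let $\rho^2=2\log\{(K+1)|\mathcal C|^{K+1}/\alpha\}$. Then every $\delta\in\mathcal F(\rho)$ is attained at level $\alpha$.*

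After rescaling, this covers independent bounded outcomes with unknown heteroskedasticity. For fixed $K$, $\mathcal C$ and $\alpha$, the radius is a constant.

## 5 Applications

### 5.1 Many Treatments without Common Overlap

Consider Example 1 with all means in $[0,1]$. Define the overlap of order $\ell$ as
$$O_\ell=\min_{J\subseteq\{0,\dots,K\},\ |J|=\ell}\ \sum_w\min_{k\in J}n_k(w).$$
Common weighting needs $O_{K+1}>0$. The next result shows that much less is needed for accurate scores.

**Theorem 2.** *In this setting, suppose Assumption 2 holds.*

*(i) For $\rho>0$,*
$$\max_{2\le\ell\le K+1}\frac1\ell\min\Big\{1,\frac{2\rho\sigma}{\sqrt{O_\ell}}\Big\}\ \le\ \omega(\rho)\ \le\ \min_{1\le\ell\le K+1}\Big\{\frac{\mathbb 1\{\ell\le K\}}{\ell+1}+\frac{2\rho\sigma}{\sqrt{O_\ell}}\Big\}.$$
*For each $\ell$, an explicit estimator attains the $\ell$th upper bound at level $\alpha$, with $\rho^2=2\log\{2\ell(K+1)^\ell/\alpha\}$. It needs only the tail condition of Proposition 2.*

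*(ii) Suppose every stratum lacks at least a fraction $\gamma$ of the arms. Then for every linear estimator there is a $\theta$ at which some pairwise error is at least $\gamma/4$ with probability at least $1/2$.*

Suppose each arm is observed somewhere but no stratum contains them all, and let $L$ be the smallest $\ell$ with $O_\ell=0$. As $\sigma\to0$, the best common tolerance at any level $\alpha<1/(K+1)$ tends to exactly $1/L$. Section 2.2 is the case $L=3$.

Now fix $\sigma$ and let $K\to\infty$. For the largest error to vanish in probability uniformly over $\theta$, it is necessary that $O_\ell\to\infty$ for every fixed $\ell$. It is sufficient that $O_\ell/\log K\to\infty$ for every fixed $\ell$.

For instance, let each of $S=K$ strata independently offer a random half of the arms, with one observation per offered arm. The means may be chosen after this design is drawn. By Hoeffding's inequality and a union bound, $O_\ell\ge2^{-\ell-1}S$ with probability tending to one for each fixed $\ell$. Uniformly consistent scores therefore exist, while every linear estimator has a worst-case error of at least $1/8$.

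### 5.2 Many Small Strata

Theorem 2 lets the means be related arbitrarily to the realized assignment. We now turn to the design-based setting of GHK, where assignment is random given the stratum, and we drop Assumption 2.

There are $S$ independent strata, each with $n$ i.i.d. observations $(D_i,Y_i)$. In stratum $w$, arm $k$ is assigned with unknown probability $p_k(w)\in[\underline p,\overline p]$. The bounds are known and satisfy $0<\underline p<1/(K+1)<\overline p$. Outcomes lie in $[0,1]$ and have conditional means $\mu_k(w)$. Nothing else is assumed. Define the minimax risks
$$R_{\rm pair}=\inf_{\hat\beta}\sup E\max_{k\ne l}(\hat\beta_k-\hat\beta_l-g_{kl})_+,\qquad R_{\rm com}=\inf_{\hat\beta}\sup E\operatorname{dist}\big(\hat\beta,\operatorname{conv}\{\tau(w)\}_{w\le S}\big).$$
The first asks for uncontaminated pairwise comparisons. The second asks for some average with common weights. Let $R_{\rm lin}$ be $R_{\rm pair}$ with the infimum restricted to linear estimators. Finally, put $r=\overline p/\underline p$ and
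$$n_0=4+2\left\lceil\frac{\log(12r^4\sqrt{K+1})}{\log\{(r+1)/(r-1)\}}\right\rceil.$$

**Theorem 3.** *Fix $K$, $n$, $\underline p$ and $\overline p$, and let $S\to\infty$.*

*(i) If $n\ge K+1$, then $R_{\rm pair}$, $R_{\rm com}$ and $R_{\rm lin}$ are all of exact order $S^{-1/2}$.*

*(ii) If $n\le K$, then $R_{\rm com}$ and $R_{\rm lin}$ are bounded away from zero, and $R_{\rm pair}\gtrsim S^{-1/6}$.*

*(iii) If $n\ge n_0$, then $R_{\rm pair}\lesssim S^{-1/6}$.*

*In particular, if $n_0\le n\le K$, no linear estimator is uniformly consistent, and the minimax rate for pairwise comparisons is exactly $S^{-1/6}$.*

Part (ii) holds however close the propensity scores are known to be to uniform. For fixed $r$, the threshold $n_0$ is of order $\log K$. With $K=1000$ and $r=2$, linear estimators need $1001$ observations per stratum, while $n_0=20$. The constants in the rates depend on $K$ and can be very large, so this comparison concerns consistency and says little about moderate samples.

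To see the idea behind part (iii), note that $n$ observations give unbiased estimates of all polynomials of degree at most $n$ in $(p_k,p_k\mu_k)_k$. Let $d_j$ be the differences in means along a cycle, so that $\sum_jd_j=0$. To rule out the cycle we need estimable quantities that have the signs of the $d_j$ and still sum to zero. Multiplying all $d_j$ by a common polynomial weight works only if the weight is divisible by every $p_k$ on the cycle, which can require degree $K+1$.

With degree $O(\log K)$, however, we can form estimable $a_j$ that equal $d_j$ up to a small relative error. This step uses polynomial approximation of inverse propensity scores, in the spirit of Lee and Weidner (2021). We can also form estimable positive multiples $q_j$ of $d_j^2$. The cubic expressions
$$P_j=a_j\sum_iq_i-q_j\sum_ia_i\tag{4}$$
sum to zero identically. Because $\sum_ia_i$ is small, each $P_j$ has exactly the sign of $d_j$. The approximation error thus leaves no bias. Inverting the cubic turns sampling error of order $S^{-1/2}$ into $S^{-1/6}$, and part (ii) shows that this loss is unavoidable.

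## 6 Conclusion

The cost of removing contamination bias is determined by cycles of comparisons. We characterized this cost for general regression designs and showed that common weighting is nearly optimal when effects are unrestricted and all contrasts matter. For pairwise comparisons with bounded outcomes, nonlinear estimators can be consistent in designs where no linear estimator is.

Two questions remain open. We do not know whether the logarithmic radius of Theorem 1 is attainable without normality, or whether $\log K$ is the smallest possible order for the threshold in Theorem 3(iii).

## References

Angrist, J. D. (1998). Estimating the labor market impact of voluntary military service using Social Security data on military applicants. *Econometrica*, 66(2).

Appel, A., and Kosoy, V. (2025). Regret bounds for robust online decision making. arXiv:2504.06820.

Armstrong, T. B., and Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica*, 86(2).

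Baker, S. G., and Kramer, B. S. (2002). The transitive fallacy for randomized trials. *BMC Medical Research Methodology*, 2, 13.

Chen, F., and Rakhlin, A. (2025). Decision making in changing environments: Robustness, query-based learning, and differential privacy. arXiv:2501.14928.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Annals of Statistics*, 22(1).

Goldsmith-Pinkham, P., Hull, P., and Kolesár, M. (2024). Contamination bias in linear regressions. *American Economic Review*, 114(12). arXiv:2106.05024.

Graham, B. S., and Powell, J. L. (2012). Identification and estimation of average partial effects in "irregular" correlated random coefficient panel data models. *Econometrica*, 80(5).

Kwon, S., and Sun, L. (2026). Estimating treatment effects under bounded heterogeneity. arXiv:2510.05454.

Lal, A. (2024). Does regression produce representative causal rankings? arXiv:2411.02675.

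Lee, S., and Weidner, M. (2021). Bounding treatment effects by pooling limited information across observations. arXiv:2111.05243.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics*, 8(1).

Zeng, Z., Balakrishnan, S., Han, Y., and Kennedy, E. H. (2024). Causal inference with high-dimensional discrete covariates. arXiv:2405.00118.

## Appendix A Proofs

Since a cycle $f$ is an extreme point, the vectors $(c',1)'$ with $f_c>0$ are linearly independent. Hence its support has at most $K+1$ elements and determines $f$. Moreover, every linear relation among the contrasts in its support is a multiple of $f$. Sums weighted by $f$ run over this support.

### A.1 Proof of Lemma 1

Let $\pi_j\propto W_{j,t-1}$ sum to one. The first-order condition for $x_t$ is
$$\sum_j\pi_ja_{jt}=0.\tag{5}$$
Thus $x_t=\sum_j\pi_j\Pi_jx_t\in\mathcal M$, so that $\|a_{jt}\|\le R$ and $\|m-x_t\|\le R$.

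**Step 1.** We bound the total weight $V_t=\sum_jW_{jt}$. Condition on the first $t-1$ rounds, and let $j_1,\dots,j_q$ be independent draws from $\pi$. Expanding the $q$th power and integrating over $Y_t$ gives $E(V_t/V_{t-1})^q=Ee^\zeta$, where
$$\zeta=-\frac\eta T\sum_ia_{j_it}'(m-x_t)+\frac{\eta^2}T\sum_{i<i'}a_{j_it}'a_{j_{i'}t}.$$
By (5), $E\zeta=0$. Also $|\zeta|\le q^2R^2/T$, so Hoeffding's lemma gives $Ee^\zeta\le\exp\{q^4R^4/(2T^2)\}$. Iterating over rounds, $EV_T^q\le e^{1/2}$. By Markov's inequality, $P(V_T>e)\le e^{1/2-q}\le\alpha/2$.

**Step 2.** Suppose $m\in H_j$. Put
$$D_j=\frac1T\sum_t\|a_{jt}\|^2,\qquad U_j=\frac1T\sum_ta_{jt}'(Y_t-m).$$
The projection inequality $a_{jt}'(m-\Pi_jx_t)\le0$ gives $a_{jt}'(m-x_t)\le-\|a_{jt}\|^2$. Therefore
$$\log W_{jT}\ge-\log M-\eta U_j+(\eta-\eta^2/2)D_j.\tag{6}$$
Since $a_{jt}$ depends only on earlier rounds, $\exp\{(1-\eta)U_j-(1-\eta)^2D_j/2\}$ has mean one. Hence, with probability at least $1-\alpha/2$, all $j$ satisfy
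$$U_j\le\frac{(1-\eta)D_j}2+\frac{\log(2M/\alpha)}{1-\eta}.$$

**Step 3.** On the intersection of these events, $\log W_{jT}\le1$, and (6) yields
$$D_j\le\frac{2\log(eM)}\eta+\frac{2\log(2M/\alpha)}{1-\eta}=\rho_U^2.$$
By convexity, $\operatorname{dist}(\hat x,H_j)^2\le D_j$. ∎

### A.2 Proof of Theorem 1 and Corollary 1

**Part (i).** Suppose $\delta\notin\mathcal F(\rho_L)$. Then some cycle $f$ and some configuration in (1) satisfy $\sum f_c(g_c(\theta_c)+\delta_c)<0$. Moving each $\theta_c$ slightly toward $\theta^\circ$, and $x$ toward $Z\theta^\circ$ in the same proportion, preserves this inequality and makes every distance strictly less than $\rho_L$.

Since $\sum f_cc'\hat\beta=0$, at least one of the events $E_c=\{c'\hat\beta>g_c(\theta_c)+\delta_c\}$ always occurs. Let $P_x$ be the law under $Y\sim\mathcal N(x,I_N)$, and let $\ell\le K+1$ be the size of the support of $f$. Some $c$ has $P_x(E_c)\ge1/\ell$. By the Neyman–Pearson lemma,
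$$P_{\theta_c}(E_c)\ge\Phi\big(\Phi^{-1}(1/\ell)-\|Z\theta_c-x\|\big).\tag{7}$$
The right side exceeds $\alpha$, so $\delta$ is not attained.

For the second claim, take any configuration in (1) with $\rho=1$, and let $X_c=(c'\hat\beta-g_c(\theta_c))_+$. Then $\sum f_cX_c\ge-\sum f_cg_c(\theta_c)$. By the Cauchy–Schwarz inequality,
$$E_xX_c\le(E_{\theta_c}X_c^2)^{1/2}\exp(\|Z\theta_c-x\|^2/2)\le\sqrt e\,r_c.$$
Averaging with weights $f$ and taking the supremum over configurations proves the claim.

**Part (ii).** Since $\hat x\in Z\Theta$, the minima in (3) exist. Their minimizers form a configuration in (1) with $x=\hat x$. Thus, for every cycle,
$$\sum f_cu_c\ge-\omega_f(\rho_U)\ge-\sum f_c\delta_c,\tag{8}$$
and (2) is always feasible. On the event in Lemma 1, rounding $g_c(\theta)$ up to the grid shows that $u_c\le g_c(\theta)+h$ for all $c$. The claim follows from (2).

**Part (iii).** Let $\hat\beta$ be the point closest to $\tilde\beta$ that satisfies $c'\beta\le u_c+2\delta_c+h+zs_c$ for all $c$. Feasibility and the stated tolerances follow as in part (ii).

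Suppose effects equal a constant $\tau$. On the event in Lemma 1, $u_{-c}\le-c'\tau+h$. Applying (8) to $\{c,-c\}$ gives $u_c\ge c'\tau-h-2\delta_c$. With probability at least $1-\alpha$, we also have $c'\tilde\beta\le c'\tau+zs_c$ for all $c$. On both events $\tilde\beta$ satisfies the constraints, so $\hat\beta=\tilde\beta$.

**Corollary 1.** The lower bound follows from part (i). For $\rho\ge1$, shrink a configuration in (1) toward $\theta^\circ$ by the factor $1/\rho$. Since $g_c$ is convex and $\sum f_cg_c(\theta^\circ)=0$, this gives $\omega(\rho)\le\rho\,\omega(1)$.

Note that $\omega(1)\le B$. Apply part (ii) with $h=\omega(1)$, $\alpha=\{\omega(1)/(2B)\}^2$ and $\delta_c=\rho_U\omega(1)$. By (2), errors never exceed $2B+\delta_c$. The root mean squared maximal error is therefore at most $(\rho_U+2)\omega(1)$. Finally, $M\le5|\mathcal C|B/\omega(1)$. ∎

### A.3 Proof of Proposition 1 and Corollary 2

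In (1), projecting $x$ onto the range of $Z$ lets us write $x=Z\theta_0$. For any $\lambda\in\Lambda$,
$$g_c(\theta_c)\ge\sum_w\lambda_wc'\tau(w;\theta_0)-\rho\operatorname{se}_c(\lambda).$$
Averaging with weights $f$ removes the first term and proves the upper bound.

Conversely, take vectors $b_c$ with $\|Zb_c\|\le\rho$, and put $\varphi(w)=\sum f_cc'\tau(w;b_c)$. For each $w$, the numbers $c'\tau(w;b_c)-\varphi(w)$ have $f$-average zero. Because $f$ is the only relation among these contrasts and $\tau$ is onto, some $\theta_0$ satisfies
$$c'\tau(w;\theta_0)=c'\tau(w;b_c)-\varphi(w)$$
for all $w$ and all $c$ in the support of $f$. Set $\theta_c=\theta_0-b_c$ and $x=Z\theta_0$. Then $-g_c(\theta_c)=\min_\lambda\sum_w\lambda_w\varphi(w)$ for each such $c$.

This sum is bilinear in $\lambda$ and $(b_c)$, both range over convex sets, and $\Lambda$ is compact. By the minimax theorem (Sion, 1958), we may exchange the supremum over $(b_c)$ with the minimum over $\lambda$. This gives the lower bound.

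For Corollary 2, let $\pi$ be a strictly positive probability vector on $\{1,\dots,K\}$. Consider the cycle with mass $\pi_k/2$ on $e_k$ and mass $1/2$ on $-\pi$. Theorem 1(i) and Proposition 1 bound the risk below by $\min_\lambda\sum_k\pi_k\operatorname{se}_{e_k}(\lambda)/(2\sqrt e)$.

The weights with all standard errors finite form a compact convex set, on which the standard errors are convex and continuous. If this set is empty, the bound and $v$ are both infinite. Otherwise, taking the supremum over $\pi$ and applying the minimax theorem gives $v/(2\sqrt e)$. For the upper bound, estimate each coordinate by its best linear unbiased estimator at the minimizing $\lambda$, and use Minkowski's inequality. ∎

### A.4 Proof of Proposition 2

Fix a cycle $f$. Let $V(y)$ be the value of (1) with the constraints replaced by $\|Z\theta_c-x-y_c\|\le\rho$. This function is concave and finite near zero. So there are nonrandom vectors $a_c$ with
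$$V(y)\le\omega_f(\rho)-\sum f_ca_c'y_c\quad\text{for all }y.$$
Define
$$u_c^f=\min_{\theta\in\Theta}\{g_c(\theta)+a_c'(Y-Z\theta)\}-\rho\|a_c\|,$$
and let $\theta_c$ be a minimizer. Taking $x=Y$ and $y_c=Z\theta_c-Y+\rho a_c/\|a_c\|$, with $0/0=0$, shows that $\sum f_cu_c^f\ge-\omega_f(\rho)$.

Let $u_c$ be the maximum of $u_c^f$ over the cycles containing $c$. Then (2) is feasible. At the true parameter, $u_c^f\le g_c(\theta)+a_c'\varepsilon-\rho\|a_c\|$. Thus $u_c^f>g_c(\theta)$ with probability at most $e^{-\rho^2/2}$. A union bound over the at most $(K+1)|\mathcal C|^{K+1}$ pairs $(f,c)$ completes the proof. ∎

### A.5 Proof of Theorem 2

**Step 1: lower bound in (i).** Arrange a set $J$ attaining $O_\ell$ in a cycle. In each stratum, select an arm in $J$ with the fewest observations and give it mean $1/2$. Give the arms that follow it around the cycle means $1/\ell,\dots,(\ell-1)/\ell$, and give arms outside $J$ mean $1/2$. Call this parameter $\theta_0$.

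For an edge $k\to l$, form $\theta_{kl}$ by changing the selected arm's mean to $0$ wherever it is $k$, and to $1$ wherever it is $l$. Then $\mu_k(w)-\mu_l(w)=-1/\ell$ in every stratum. Also, $\|Z(\theta_{kl}-\theta_0)\|\le\sqrt{O_\ell}/(2\sigma)$. Shrinking all means toward $1/2$ by the factor $\min\{1,2\rho\sigma/\sqrt{O_\ell}\}$ proves the bound. Combined with (7), this construction also proves the necessary condition stated after the theorem.

**Step 2: upper bound in (i).** Suppose $O_\ell>0$. For $|J|=\ell$, use probability weights $\lambda^J_w\propto\min_{k\in J}n_k(w)$, and let $\mu_k^J=\sum_w\lambda_w^J\mu_k(w)$. For $k\in J$, the weighted average of cell means $m_k^J(Y)$ is unbiased for $\mu_k^J$. Its coefficient vector has norm at most $\sigma/\sqrt{O_\ell}$.

Put $\xi=\rho\sigma/\sqrt{O_\ell}$. Let $I_k^J=[m_k^J-\xi,\,m_k^J+\xi]$ for $k\in J$, and $I_k^J=[0,1]$ otherwise. Define
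$$u_{kl}(Y)=\max_{|J|=\ell}\big(\min I_k^J-\max I_l^J\big).$$

A cycle of length at most $\ell$ lies in some $J$. By telescoping, the average of $u$ around it is at least $-2\xi$. For a longer cycle, let $J$ consist of $\ell$ consecutive arms. The sum of $u$ over the $\ell+1$ edges touching $J$ is at least $-1-2\ell\xi$. Averaging over the positions of $J$ shows that the cycle average is at least $-1/(\ell+1)-2\xi$. These bounds hold for every value of $Y$, so (2) is feasible with the stated tolerance.

At the stated $\rho$, a union bound shows that all intervals cover their targets with probability at least $1-\alpha$. In that case $u_{kl}\le g_{kl}$ for all pairs, which proves attainment. Similarly, if $\|Z\theta-x\|\le\rho$, all intervals computed from $x$ cover their targets under $\theta$. Then $g_{kl}(\theta)\ge u_{kl}(x)$, which proves the bound on $\omega(\rho)$.

**Step 3: linear estimands.** Let $b(\mu)$ be affine with $b_0=0$, and suppose
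$$b_k(\mu)-b_l(\mu)\le g_{kl}(\mu)+\delta\tag{9}$$
for all pairs and all $\mu$ with entries in $[0,1]$. Write $\nu=\mu-1/2$, and let $\Gamma$ be the linear part of $b$. Averaging (9) for $(k,l)$ at $\nu$ with (9) for $(l,k)$ at $-\nu$ gives
$$\Gamma_k(\nu)-\Gamma_l(\nu)\le g_{kl}(\nu)+\delta.\tag{10}$$

For $\varphi\in\mathbb R^S$, let $T_{kl}(\varphi)$ be the value of $\Gamma_k-\Gamma_l$ when $\nu_k=\varphi$ and all other arms have $\nu=0$. For $\|\varphi\|_\infty\le1/2$, (10) implies
$$\min\varphi-\delta\le T_{kl}(\varphi)\le\max\varphi+\delta.\tag{11}$$
For $k\ge1$, it also implies
$$|T_{01}(\varphi)-T_{0k}(\varphi)|\le\delta,\qquad|T_{0k}(\varphi)-T_{k0}(\varphi)|\le\delta.\tag{12}$$
The first inequality in (12) compares arms $k$ and $1$ when only $\nu_0=\varphi$ is nonzero. The second compares arms $0$ and $k$ when $\nu_0=\nu_k=\varphi$.

We record one consequence for Theorem 3. In $b_k(\mu)$, the value at $\nu=0$ and the contribution of each arm other than $0$ and $k$ are at most $\delta$ in absolute value. The rest equals $T_{k0}(\nu_k)-T_{0k}(\nu_0)$. By (12),
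$$|b_k(\mu)-T_{01}(\tau_k)|\le(K+3)\delta.\tag{13}$$

**Step 4: part (ii).** Let $b$ be the mean of a linear estimator, and let $\delta$ be the smallest constant satisfying (9). Let $\varphi_k$ equal $1/2$ on strata lacking arm $k$ and $-1/2$ elsewhere. Since $b$ does not depend on empty cells, (11) gives $T_{kl}(\varphi_k)=T_{kl}(-1/2)\le\delta-1/2$. By (12), $T_{01}(\varphi_k)\le3\delta-1/2$ for every $k$.

The average $\bar\varphi$ of the $\varphi_k$ is at least $\gamma-1/2$ in every stratum. Hence
$$\gamma-1/2-\delta\le T_{01}(\bar\varphi)\le3\delta-1/2,$$
so that $\delta\ge\gamma/4$. At a parameter and pair attaining equality in (9), the estimated contrast is at least its mean with probability at least $1/2$. ∎

### A.6 Proof of Theorem 3

Write $y_k=p_k\mu_k$. Constants may depend on $K$, $n$, $\underline p$ and $\overline p$.

**Step 1: the cubic identity.** Let $s=(n_0-4)/2$, let $p_*=(\underline p+\overline p)/2$, and put $v_k=1-(1-p_k/p_*)^s$. Since $p_k$ divides $v_k$, both $v_k$ and $v_k\mu_k$ are polynomials of degree at most $s$ in $(p,y)$. By the choice of $n_0$,
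$$|v_k-1|\le\Big(\frac{r-1}{r+1}\Big)^s\le\kappa:=\frac1{12r^4\sqrt{K+1}}.$$

Take a cycle of arms, and numbers $t_j\in[-2,2]$, one per edge, that sum to zero. For edge $j=(k,l)$, define
$$d_j=\mu_k-\mu_l-t_j,\qquad a_j=v_kv_l\,d_j,\qquad q_j=(p_kp_l\,d_j)^2/\overline p^{\,4}.$$
These $a_j$ and $q_j$ are polynomials in $(p,y)$ of degrees at most $2s$ and $4$. The $P_j$ in (4) are therefore polynomials of degree at most $n_0$ with bounded coefficients, and they sum to the zero polynomial.

Since $\sum_id_i=0$ and $|v_kv_l-1|\le3\kappa$, we have
$$\Big|\sum_ia_i\Big|\le3\kappa\sqrt{K+1}\,\|d\|=\frac{\|d\|}{4r^4}.$$
Also $v_kv_l\ge3/4$ and $\sum_iq_i\ge\|d\|^2/r^4$. Hence
$$P_j=d_j\Big[v_kv_l\sum_iq_i-\frac{p_k^2p_l^2}{\overline p^{\,4}}\,d_j\sum_ia_i\Big],$$
where the bracket is at least $\|d\|^2/(2r^4)$. For any $\delta>0$, it follows that
$$d_j\le-\delta\quad\Longrightarrow\quad P_j\le-\delta^3/(2r^4).\tag{14}$$

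**Step 2: part (iii).** Let $Q$ be a finitely supported distribution over admissible values of $(p,\mu)$. Let $m(Q)$ collect the means of all monomials of degree at most $n_0$ in $(p,y)$. Let $g_{kl}(Q)$ be the maximum of $\mu_k-\mu_l$ on its support.

Each monomial has an unbiased estimator in $[0,1]$: a product of terms $\mathbb 1\{D_i=k\}$ and $Y_i\mathbb 1\{D_i=k\}$ over distinct observations in a stratum. Averaging these over strata gives $\hat m$ with $E\|\hat m-m(Q_S)\|^2\lesssim1/S$, where $Q_S$ is the empirical distribution of the true stratum parameters. For a constant $C_1$, define
$$u_{kl}=\inf_Q\big\{g_{kl}(Q)+C_1\|m(Q)-\hat m\|^{1/3}\big\}.$$

We claim that $u$ has a nonnegative sum around every cycle if $C_1$ is large enough. Take any distributions $Q_j$, one per edge, and let $\xi_j=\|m(Q_j)-\hat m\|$. If the average of $g_j(Q_j)$ is nonnegative, there is nothing to prove. Otherwise call this average $-\delta$, and apply Step 1 with $t_j=g_j(Q_j)+\delta$.

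Then $d_j\le-\delta$ on the support of $Q_j$, so (14) gives $E_{Q_j}P_j\le-\delta^3/(2r^4)$. Write $E_QP_j=z_j'm(Q)$, where the coefficient vectors $z_j$ are bounded and sum to zero. We obtain
$$0=\sum_jz_j'\hat m\le\sum_j\Big(-\frac{\delta^3}{2r^4}+C\xi_j\Big).$$
Thus $\delta\lesssim\max_j\xi_j^{1/3}$, which proves the claim.

Some $\hat\beta$ therefore satisfies $\hat\beta_k-\hat\beta_l\le u_{kl}$ for all pairs. Taking $Q=Q_S$ bounds all its errors by $C_1\|\hat m-m(Q_S)\|^{1/3}$, whose mean is $O(S^{-1/6})$.

**Step 3: setup for the lower bounds.** We use the standard method of moment-matching priors. Outcomes are binary, and stratum parameters are drawn independently from a prior. The probability of a stratum's data is the prior mean of
$$\prod_{i=1}^np_{D_i}\,\mu_{D_i}^{Y_i}(1-\mu_{D_i})^{1-Y_i},\tag{15}$$
which is a homogeneous polynomial of degree $n$ in $(p,y)$. If $n\le K$, multiplying by $(\sum_kp_k)^{K-n}=1$ makes it homogeneous of degree $K$.

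Let $p$ be uniform on a small ball in the simplex that satisfies the propensity score bounds. We will use the Cauchy–Schwarz bound
$$P(E)^2\le\{1+\chi^2(P\|P')\}\,P'(E),\tag{16}$$
and the fact that $1+\chi^2$ multiplies across independent strata.

**Step 4: $R_{\rm com}$ and $R_{\rm lin}$ when $n\le K$.** Under $Q_t$, draw $\mu_1,\dots,\mu_K$ uniformly on $[1/3,2/3]$, independently of each other and of $p$. Set $\mu_0=K^{-1}\sum_{k\ge1}\mu_k-t$. Let $\psi$ be the vector of monomials of degree exactly $K$ in $(p,y)$, and put $G_t=E_{Q_t}\psi\psi'$.

The matrix $G_0$ is nonsingular. Otherwise a nonzero homogeneous polynomial $P$ of degree $K$ would vanish on the support of $Q_0$. By homogeneity, substituting $y_0=(p_0/K)\sum_{k\ge1}y_k/p_k$ into $P$ would give a rational function that vanishes on an open set, and hence identically. So
$$F=Ky_0\prod_{l\ne0}p_l-\sum_{k\ge1}y_k\prod_{l\ne k}p_l$$
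would divide $P$ in $\mathbb R(p)[y]$. The coefficients of $F$ have no common factor in $\mathbb R[p]$, so by Gauss's lemma it would divide $P$ in $\mathbb R[p,y]$. This is impossible, since $F$ has degree $K+1$.

For a small fixed $t>0$, the function
$$1+\psi'G_t^{-1}(E_{Q_0}\psi-E_{Q_t}\psi)$$
is therefore well defined and positive. Using it as a density with respect to $Q_t$ gives a measure $\tilde Q_t$ with $\int\psi\,d\tilde Q_t=E_{Q_0}\psi$. This is a probability measure because $1=(\sum_kp_k)^K$ lies in the span of $\psi$.

By Step 3, $Q_0$ and $\tilde Q_t$ generate the same law for the data. Yet $K^{-1}\sum_k\tau_k(w)$ equals $0$ in every stratum under the first prior, and $t$ under the second. Hence $R_{\rm com}\ge t/2$.

Now suppose a linear estimator has worst-case expected pairwise error $\delta$. For fixed propensity scores, its mean $b$ is affine in $\mu$ and satisfies (9) by Jensen's inequality. By (11) and (13), $K^{-1}\sum_kb_k$ is within $(K+4)\delta$ of $0$ under the first prior, and of $t$ under the second. Its expectations under the two priors agree, so $\delta\ge t/(2K+8)$.

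**Step 5: $R_{\rm pair}$ when $n\le K$.** Let $\mathcal V$ be the space of homogeneous polynomials of degree $K$ in $p$, with the $L^2$ inner product of the uniform law in Step 3. Let $\mathcal V_k$ be the subspace divisible by $p_k$. No nonzero element of $\mathcal V$ is divisible by all $K+1$ variables. Thus $\bigcap_k\mathcal V_k=\{0\}$, and so $\sum_k\mathcal V_k^\perp=\mathcal V$. In particular, there are $\varphi_k\in\mathcal V_k^\perp$ with $\sum_k\varphi_k=1$ on the simplex.

Index arms modulo $K+1$, and define $b(p)\in\mathbb R^{K+1}$ by $b_0=0$ and
$$b_k-b_{k+1}=1-(K+1)\varphi_k.$$
This is consistent because the right sides sum to zero. For each arm $j$, put $b^j=b+(K+1)\varphi_je_j$, so that $b^j_j-b^j_{j+1}=1$.

Choose $\gamma$ so large that $\gamma I-b^j(b^j)'$ is positive definite for all $j$ and $p$. Factor this matrix as $AA'$, rotating $A$ so that $(e_j-e_{j+1})'A=(a,0,\dots,0)$ with $0<a\le\sqrt{2\gamma}$. Let $\eta=1/(2\sqrt{2\gamma})$. Let $\zeta$ be independent of $p$, with independent mean-zero coordinates taking values in $\{-\eta,1/\eta\}$. These coordinates have variance one. The bounded vector $H^j=b^j+A\zeta$ satisfies
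$$H^j_j-H^j_{j+1}\ge\tfrac12,\qquad E[H^j\mid p]=b^j,\qquad E[H^j(H^j)'\mid p]=\gamma I.$$

Under prior $j$, set $\mu=1/2+\epsilon H^j$, and expand the mean of (15) in powers of $\epsilon$. The constant and quadratic terms do not depend on $j$. The linear term depends on $j$ only through means of $\varphi_j$ times degree-$n$ monomials divisible by $p_j$. These means vanish, since $n\le K$ and $\varphi_j\perp\mathcal V_j$.

The stratum-level probabilities thus differ across priors by $O(\epsilon^3)$. They are bounded away from zero for small $\epsilon$, so their $\chi^2$ divergences are $O(\epsilon^6)$. Taking $\epsilon$ to be a small multiple of $S^{-1/6}$ keeps the full-sample divergences bounded.

For any estimator, $\hat\beta_{j+1}\ge\hat\beta_j$ for at least one $j$. Hence one of these events has probability at least $1/(K+1)$ under prior $0$. By (16), its probability under the corresponding prior $j$ is bounded away from zero. Under that prior $g_{j+1,j}\le-\epsilon/2$, so the error on this event is at least $\epsilon/2$. This completes part (ii).

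**Step 6: part (i).** If $n\ge K+1$, each stratum contains all arms with probability at least $\underline p^{K+1}$. By Chebyshev's inequality, at least $S\underline p^{K+1}/2$ strata do so, except on an event of probability $O(1/S)$. Average the within-stratum differences in means over the strata containing all arms, and report zero if there are none.

This estimator is linear and bounded. Given the assignments, and outside the exceptional event, it is unbiased for an average with common weights and has variance $O(1/S)$. All three risks are therefore $O(S^{-1/2})$.

For the lower bound, take uniform propensity scores and binary outcomes. Compare the model in which all means are $1/2$ with the one in which $\mu_1$ is raised by $S^{-1/2}/4$ in every stratum. Effects are constant in both, so the two losses of any estimator sum to at least $S^{-1/2}/4$. The $\chi^2$ divergence between the models is bounded, and (16) completes the proof. ∎
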